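\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\SA}{\mathrm{SA}}
\newcommand{\LCP}{\mathrm{LCP}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\Tag}{\mathrm{Tag}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ex}[1]{\langle #1 \rangle}

\begin{document}

\title{Wheeler maps with linear-time pattern preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Wheeler map indexes a text $T[1..n]$ whose positions carry tags. Once it has preprocessed a pattern $P[1..m]$, it lists, for any $i$ and $j$, the $k$ distinct tags of the positions where $P[i..j]$ occurs. Bal\'a\v{z} et al.\ achieved $O(k)$ query time in $O(g+r+t)$ space after $O(m\log n)$ preprocessing. Here $g$ is the size of a straight-line program for $T$, $r$ is the number of runs in its Burrows-Wheeler Transform, and $t$ is the number of runs in its tag array. We lower the preprocessing time to the optimal $O(m)$, with the same space and query time, on any polynomial integer alphabet. The bounds are worst-case and the answers are always correct. On polylogarithmic alphabets we can at the same time replace $r$ by the size $\chi\le 2r$ of a smallest suffixient set. The main step is an index of $O(g+\chi)$ words that computes matching statistics, and hence maximal exact matches, in $O(m)$ time.
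\end{abstract}

\section{Introduction}
\label{sec:introduction}

A read aligner starts by looking for seeds, which are pieces of a read that occur exactly in the reference. When the reference is a pangenome, one seed may occur in thousands of genomes and yet correspond to only one or two places in a pangenome graph. The aligner needs those few places and cannot afford to visit every occurrence to find them.

Bal\'a\v{z} et al.~\cite{wheelermaps} modelled this by giving every position of a text $T[1..n]$ a tag, such as a vertex of the graph. Their {\em Wheeler map} preprocesses a pattern $P[1..m]$ in $O(m\log n)$ time, and afterwards lists the $k$ distinct tags of any substring $P[i..j]$ in $O(k)$ time. It takes $O(g+r+t)$ space, where $g$ is the number of rules of a straight-line program (SLP) for $T$, $r$ is the number of runs in the Burrows-Wheeler Transform (BWT) of $T$, and $t$ is the number of runs in the tags when they are listed in suffix-array order. Later work has developed tag arrays as a practical tool~\cite{tagarrays,eskandar,taxonomic} but, to our knowledge, has not improved these bounds.

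The logarithmic factor already appears without tags. A Wheeler map must know which substrings of $P$ occur in $T$ at all, and this is the information in the matching statistics of $P$. The method of Bannai, Gagie and I~\cite{bannai}, and its descendants MONI~\cite{moni} and PHONI~\cite{phoni}, compute them in $O(g+r)$ space by making up to $\Theta(m)$ queries to the SLP, each in $O(\log n)$ time. Goga et al.~\cite{lazy} skip many of these queries by evaluating them lazily. Depuydt et al.~\cite{suffixient} and Cenzato et al.~\cite{suffixientarrays} replace the BWT by a suffixient set, of size $\chi\le 2r$. Both refinements still pay logarithmic time for each maximal exact match (MEM), and a pattern can have $\Theta(m)$ MEMs.

Other compressed indexes do not reach linear time either. The compressed suffix tree of Gagie, Navarro and Prezza~\cite{gnp} finds MEMs in $O(m\log(n/r))$ time and $O(r\log(n/r))$ space. Navarro~\cite{navarro} obtains $O(m^2\log^\epsilon n)$ time in $O(g)$ space, and $O(m\log m(\log m+\log^\epsilon n))$ time on a locally consistent grammar. Nor can we simply make every SLP query fast, since random access in $O(g)$ space takes $\Omega(\log n/\log\log n)$ time in general~\cite{verbinyu,duyster}. We know of no earlier index of size $O(g+r)$ that computes matching statistics in $O(m)$ time, even on a binary alphabet.

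\paragraph*{Our contribution.}
We remove the logarithmic factor. Theorem~\ref{thm:main} gives a Wheeler map with $O(g+r+t)$ space, $O(m)$ preprocessing time and $O(k)$ query time on any polynomial integer alphabet. Both times are optimal when $P$ is given with one character per word. Theorem~\ref{thm:chi} keeps these times and reduces the space to $O(g+\chi+t)$ when the alphabet has polylogarithmic size, as it does for DNA and proteins. Both rest on Theorem~\ref{thm:ms}, which computes matching statistics in $O(m)$ time and $O(g+\chi)$ space on any polynomial integer alphabet.

Our starting point is that the SLP queries are not arbitrary. They concern a small set of text positions known at construction time, which we call {\em bookmarks}. We move each bookmark and each pattern position forward to an {\em anchor}, chosen by a local rule so that the two sides of a long match move by the same amount. If the pattern has only $O(m/\theta)$ anchors, we can spend $O(\theta)$ time locating each of them in a trie of the moved bookmarks. After that, a comparison costs one lowest-common-ancestor query. We use $\theta\approx\log^2 n$ for long matches and $\theta\approx(\log\log n)^2$ for intermediate ones. The remaining matches are so short that we can store a few bits for every substring of $T$ of such a length.

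Several ingredients are borrowed. Our anchors are a variant of synchronizing sets~\cite{sync} and partitioning sets~\cite{partitioning}, built with deterministic coin tossing~\cite{colevishkin}. Christiansen et al.~\cite{christiansen} and Navarro~\cite{navarro} also use local consistency to limit the number of expensive searches in a pattern. They need a locally consistent grammar, whereas we impose consistency only at the bookmarks and at two scales, and so can keep the space of an arbitrary SLP. The scan in Theorem~\ref{thm:ms} is that of Depuydt et al.~\cite{suffixient}, and what is new there is its cost. We credit other ideas where we use them.

\paragraph*{Roadmap.}
Section~\ref{sec:preliminaries} fixes notation and states the results we cite. Section~\ref{sec:bookmarks} shows how to read and search the text from bookmarks, and Section~\ref{sec:anchors} constructs the anchors. Section~\ref{sec:computing} computes matching statistics, and Section~\ref{sec:using} uses them to compare the pattern with any bookmark in constant time. Section~\ref{sec:optimal} assembles the Wheeler map, and Section~\ref{sec:chi} replaces $r$ by $\chi$. Section~\ref{sec:concl} lists what remains open.

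\section{Preliminaries}
\label{sec:preliminaries}

We work on a word RAM with words of $w=\Theta(\log n)$ bits and the usual arithmetic, and we count space in words. Characters, tags and $m$ are integers bounded by a polynomial in $n$, and $n$ exceeds a suitable constant. The text has $\sigma$ distinct characters and ends with a unique smallest character $\$$, which does not occur in $P$. Logarithms are binary, $S[i..e)$ means $S[i..e-1]$, and $\LCP(X,Y)$ is the length of the longest common prefix of $X$ and $Y$. We take the suffix array $\SA$, the BWT and the mapping $\LF$ as known. All our structures can be built in expected polynomial time, and randomness is used only to choose hash functions during construction.

We call a string {\em present} if it occurs in $T$. An SLP has rules of the form $A\to BC$, all used in deriving $T$, and $\ex{A}$ is the expansion of the symbol $A$. Every present string of length at least 2 has an occurrence crossing the split point of some rule, and $\sigma\le g+1$. Hence there are $O(g\ell)$ present strings of each length $\ell$.

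\begin{definition}
The tag array is defined by letting $\Tag[q]$ be the tag of position $\SA[q]$. A {\em boundary} is a position $\SA[q]$ such that $q$ is the first or last index of a run of $\Tag$, and $\cB$ is the set of the at most $2t$ boundaries. The {\em tags of a string} are the tags of the positions where its occurrences start.
\end{definition}

\begin{definition}
For $1\le i\le m+1$, let $W_i$ be the longest present prefix of $P[i..m]$. The {\em matching statistics} of $P$ are the lengths $\len_i=|W_i|$, together with positions $\pos_i$ such that $T[\pos_i..n]$ starts with $W_i$.
\end{definition}

\begin{definition}[cf.~\cite{suffixient}]
A string $W$ is {\em left-maximal} if its occurrences are not all preceded by the same character, where position 1 counts as preceded by $\$$. A set $\cS$ of positions is {\em suffixient} if every present string $cW$, with $c$ a character and $W$ left-maximal, is a prefix of $T[p..n]$ for some $p\in\cS$. The least size of such a set is $\chi$.
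\end{definition}

This is the mirror image of the original definition. Taking $W$ empty and $c=\$$ shows that $n\in\cS$. We have $\chi\le 2r$~\cite{suffixient}, because the BWT interval of such a $W$ contains both $c$ and another character, and so contains an end of a run of $c$.

We fix a Karp-Rabin fingerprint $\phi(S)=\sum_j S[j]\beta^{j-1}$, taken modulo a prime of size $n^{O(1)}$, with $\beta\ne0$ chosen so that distinct present strings of equal length never collide. The {\em name} of $S$ is the pair $(|S|,\phi(S))$. After $O(m)$ time we can compute the name of any substring of $P$ in constant time, and we assume this has been done. Names identify present strings exactly. Other strings may collide, so no answer below depends on their names being distinct.

We freely use linear-space dictionaries with constant lookup time~\cite{fks}, and linear-space structures for constant-time lowest-common-ancestor and level-ancestor queries~\cite{lca,la}. We also use {\em static functions}. These store an $f$-bit value for each of $N$ keys in $O(Nf+\log n)$ bits and return it in constant time, but may answer arbitrarily on other keys. They follow from minimal perfect hashing~\cite{hagerup}. Finally, we need the following results.

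\begin{theorem}[Muthukrishnan~\cite{muthu}]
\label{thm:muthu}
An array can be stored in linear space so that the $k$ distinct values in any nonempty range are listed in $O(k)$ time.
\end{theorem}

\begin{theorem}[Alstrup, Brodal and Rauhe~\cite{abr}]
\label{thm:abr}
A set of $O(\log n)$-bit integers can be stored in linear space so that, given an interval, we find an element in it or report that there is none in constant time.
\end{theorem}

\begin{theorem}[Ganardi~{\cite[Thm.~1]{ganardi}}]
\label{thm:ganardi}
For any set of $g$ SLP rules there is a grammar of size $O(g)$, with right-hand sides of constant length, that defines all the same expansions and in which the parse tree of every nonterminal $A$ has height $O(\log|\ex{A}|)$.
\end{theorem}

\begin{theorem}[G\k{a}sieniec et al.~\cite{gkps}; see also~{\cite[Lem.~6.6]{christiansen}}]
\label{thm:gkps}
An SLP can be stored in $O(g)$ space so that any expansion can be read from right to left in constant time per character.
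\end{theorem}

\begin{theorem}[z-fast tries, Belazzougui et al.~\cite{zfast}; cf.~\cite{suffixient}]
\label{thm:zfast}
A collection of $b$ present strings can be indexed in $O(b)$ space so that, given a present substring $W$ of $P$, we find a string in the collection having the longest common prefix with $W$ in $O(\log(2+|W|))$ time.
\end{theorem}

\section{Reading and searching from bookmarks}
\label{sec:bookmarks}

We first show how to start reading the text at a bookmark with no initial delay. Cording, Gawrychowski and Weimann~\cite{bookmarks} did this for $b$ bookmarks in $O((g+b)\log^* g)$ space, and the next lemma needs only $O(g+b)$. Its code lengths telescope, as in labelling schemes for trees~\cite{agkr}.

\begin{lemma}
\label{lem:read}
There is an $O(g)$-space data structure, and an $O(\log n)$-bit label for every position $p$, such that from the label of $p$ we can read $T[p-1],T[p-2],\ldots,T[1]$ in constant time per character.
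\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ganardi}, after splitting the rules back into binary ones, we may assume that the parse tree has height $O(\log n)$. Write each rule as $C\to\lft(C)\,\rgt(C)$. Let $o(A)$ be the number of nodes labelled $A$ in the parse tree, and let $\kappa(A)=\lfloor\log o(A)\rfloor$.

Walk from the $p$th leaf to the root. Let $C_0=T[p]$, and let $C_1,\ldots,C_h$ be the labels of the nodes that we enter from their right children. Then
\[T[1..p-1]=\ex{\lft(C_h)}\cdots\ex{\lft(C_1)},\]
so by Theorem~\ref{thm:gkps} it suffices to produce $C_1,C_2,\ldots$ in constant time each.

Let $N(A)$ be the set of nonterminals $C$ such that $A$ lies on the leftmost path descending from $\rgt(C)$, including $\rgt(C)$ itself. Thus $C_{j+1}\in N(C_j)$. Each node with a label in $N(A)$ determines a node labelled $A$ on that path. We can recover the former from the latter by climbing until we first leave a right child. Therefore $\sum_{C\in N(A)}o(C)\le o(A)$.

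Consider the forest on the symbols in which the parent of $C$ is $\lft(C)$. We have $C\in N(A)$ exactly when $\rgt(C)$ is in the subtree of $A$. So if we sort the nonterminals $C$ by the preorder number of $\rgt(C)$, every $N(A)$ is contiguous. In this order we give the nonterminals consecutive intervals of integers, with $C$ receiving $o(C)$ of them, for a total of $n-1$. The interval of $C$ contains a multiple $\mu(C)$ of $2^{\kappa(C)}$. We store a dictionary from $\mu(C)$ to $C$. With each $A$ we store $\kappa(A)$ and the first integer $f(A)$ given to $N(A)$, if there is one.

If $C\in N(A)$ then $\Delta=\kappa(A)-\kappa(C)\ge0$ and $f(A)\le\mu(C)<f(A)+o(A)$. Hence
\[z=\mu(C)/2^{\kappa(C)}-\lceil f(A)/2^{\kappa(C)}\rceil\]
satisfies $0\le z<2^{\Delta+1}$. We encode $C$ relative to $A$ by writing $\Delta$ in unary and $z$ in binary, using $2\Delta+2$ bits. From $A$ and this code we recover $\kappa(C)$, $\mu(C)$ and $C$ in constant time.

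The label of $p$ consists of $C_0$, $h$, and the codes of each $C_{j+1}$ relative to $C_j$. The values $\Delta$ sum to at most $\kappa(C_0)$, so the codes take at most $2\log n+2h=O(\log n)$ bits.
\end{proof}

Next, consider the compact trie of a collection of strings, in which every string ends at an explicit node and $\depth(v)$ is the length of the label of $v$. The {\em locus} of a string $W$ is the pair $(v,d)$, where $W[1..d]$ is the longest prefix of $W$ spelled in the trie and $v$ is the highest node whose label starts with $W[1..d]$. If $d<\min(|W|,\depth(v))$, the locus also includes a {\em side bit}, which tells whether $W[d+1]$ is smaller than the next character on the edge.

\begin{lemma}
\label{lem:locus}
Let $\ell\ge2$. A collection of $b$ present strings of length at most $\ell$ can be stored in $O(g+b)$ space so that we find the locus of any present substring $W$ of $P$ with $|W|\le\ell$ in $O(\log^2\ell)$ time, or in constant time if $\ell=O(\log^{1/3}n)$.

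Given that locus and a stored string $Z$, we find $\LCP(W,Z)$ in constant time. If neither string is a prefix of the other, we also find which is smaller.
\end{lemma}

\begin{proof}
Suppose first that $\ell=O(\log^{1/3}n)$. There are $O(g\ell^2)$ present strings of length at most $\ell$. A static function maps the name of each to its value $d$, its side bit and the depth of the parent of its node $v$. This takes $O(g\ell^2\log\ell+\log n)=O(g\log n)$ bits. If $d=0$ then $v$ is the root. Otherwise we get $v$ from a dictionary that stores each node under the name of its parent's label extended by the first character of its edge. A similar device appears in~\cite{weakprefix}.

For general $\ell$ we cut the text into blocks, following an idea of Gawrychowski~\cite{gawrychowski} (see also~\cite{bookmarks}). Call a symbol {\em short} if its expansion has length less than $\ell$, and {\em long} otherwise. A {\em block} is a symbol whose expansion has length less than $2\ell$. For every long $A$ of the SLP we build a sequence $\alpha_A M_A\gamma_A$ of symbols with the same expansion as $A$. Each of $\alpha_A$ and $\gamma_A$ is absent or a short symbol. The sequence $M_A$ consists of blocks, begins and ends with long ones, and has no two short ones in a row. For $A\to BC$ we proceed as follows.
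\begin{itemize}
\item If $B$ and $C$ are short, $M_A$ is the single block $A$, and $\alpha_A$ and $\gamma_A$ are absent.
\item If both are long, let $J$ be a symbol for $\gamma_B\alpha_C$, omitted if empty. Set $\alpha_A=\alpha_B$, $M_A=M_BJM_C$ and $\gamma_A=\gamma_C$.
\item If only $B$ is long, let $J$ be a symbol for $\gamma_BC$ and set $\alpha_A=\alpha_B$. If $J$ is short, set $M_A=M_B$ and $\gamma_A=J$. Otherwise set $M_A=M_BJ$ and leave $\gamma_A$ absent. The case in which only $C$ is long is symmetric.
\end{itemize}
This adds at most $g$ rules and partitions $T$ into blocks with no two short ones in a row. (If $n<\ell$, the whole text is one block.) A substring of length at most $\ell$ therefore meets at most three blocks. We do not store the partition. For each string in the collection we record only the blocks met by one of its occurrences, and its offset in the first of them.

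We apply Theorem~\ref{thm:ganardi} to the enlarged set of rules, and store $|\ex{A}|$, $\phi(\ex{A})$ and $\beta^{|\ex{A}|}$ for each resulting symbol $A$. One descent now gives any character of a block, or the fingerprint of any of its prefixes, in $O(\log\ell)$ time. Combining $O(1)$ such fingerprints gives that of any prefix of a stored string, again in $O(\log\ell)$ time.

Given $W$, Theorem~\ref{thm:zfast} returns a stored string with the longest common prefix. We find the length $d$ of that prefix by binary search with fingerprints, which is exact because both strings are present. We then find $v$ by binary search over the at most $\ell+1$ ancestors of that string's node, and the side bit by extracting one character. The total time is $O(\log^2\ell)$.

Finally, let $Z$ end at node $x$, and let $u$ be the lowest common ancestor of $v$ and $x$. Then $D=\LCP(W,Z)=\min(d,\depth(u))$. Suppose $D<\min(|W|,|Z|)$. If $D=\depth(u)$, then $Z[D+1]$ is the first character on the edge from $u$ towards $x$, which a level-ancestor query finds. Otherwise $u=v$ and $D=d<\depth(v)$, and the side bit gives the order.
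\end{proof}

\section{Choosing anchors}
\label{sec:anchors}

We now assign to a string $X$ an offset $a(X)$, and call the position after $X[1..a(X)]$ its anchor. Strings with a long common prefix will have the same offset, except in a periodic case where the two offsets themselves reveal the length of that prefix.

\begin{lemma}
\label{lem:anchors}
For every power of two $\theta\ge2$ there are an integer $\rho=O(\theta\log\log n)$ with $\rho\ge\theta$, and a partial function $a$ on the strings $X$ of length at least $\rho$ with $1\le a(X)\le|X|$, such that the following hold.
\begin{enumerate}
\item[(i)] If $X[1..\rho]$ is present, then $a(X)$ is defined.
\item[(ii)] Suppose $X[1..\rho]=Y[1..\rho]$ is present. If $a(X)=a(Y)$, then $\LCP(X,Y)\ge a(X)$. If $a(X)<a(Y)$, then $\LCP(X,Y)=a(X)$ and $Y[a(X)+1]=X[a(X)+1-q(Y)]$, where $q(Y)$ depends only on $Y$.
\item[(iii)] If $m\ge\rho$, the anchors $y(i)=i+a(P[i..m])$ for $1\le i\le m-\rho+1$ can be computed in $O(m)$ time. These indices $i$ split into $O(m/\theta)$ intervals, on each of which $y$ is constant or undefined.
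\end{enumerate}
\end{lemma}

\begin{proof}
{\em Samples.} Let $S$ be any string. The {\em window} of a position $x$ is $S[x..x+3\theta)$, provided it fits in $S$. We call $x$ {\em periodic} if its window has a period at most $\theta$. Let $U_0$ be the set of positions that have a window and are not periodic. For $j=1,\ldots,\log\theta$ we obtain $U_j\subseteq U_{j-1}$ as follows.

Link two consecutive elements of $U_{j-1}$ if their distance is less than $2^j$, and colour each element with the fingerprint of its window. Then apply the following step of Cole and Vishkin~\cite{colevishkin} twice, to all elements in parallel. If $x$ is linked to a successor of a different colour, let $f$ be the index of the lowest bit in which the two colours differ; otherwise let $f=0$. The new colour of $x$ is $2f$ plus bit $f$ of its old colour. Linked elements with different colours keep different colours, since either they choose different indices or they differ in the bit they both choose. After two steps the colours lie in $[0,L)$ for a fixed $L=O(\log\log n)$.

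The set $U_j$ consists of the elements whose final colour is strictly smaller than those of all their linked neighbours. The {\em samples} of $S$ are the elements of $U_{\log\theta}$.

No two linked elements both survive a round, so by induction the elements of $U_j$ are at least $2^j$ apart. Whether $x$ survives round $j$ depends only on the elements of $U_{j-1}$ in $(x-2^j,\,x+3\cdot2^j)$ and on their windows. Summing over the rounds, whether $x$ is a sample depends only on $S[x-2\theta..x+9\theta)$, whenever this range lies inside $S$.

{\em Offsets.} Let $R=(2L+2)\theta$ and $\rho=(4L+11)\theta$. We define $a(X)$ in two cases.
\begin{itemize}
\item If position $R+1$ of $X$ is periodic, let $q(X)$ be the shortest period of its window. Then $a(X)$ is the largest $a\le|X|$ such that $X[R+1..a]$ has period $q(X)$.
\item Otherwise $a(X)=x-1$, where $x$ is the first sample of $X$ in the interval $I=[2\theta+1,\,(4L+2)\theta+1]$. If there is no such sample, $a(X)$ is undefined.
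\end{itemize}
The prefix $X[1..\rho]$ determines which case applies. It also determines $q(X)$ in the first case and $a(X)$ in the second.

{\em Proof of (i).} Only the second case needs an argument, so let $R+1\in U_0$. We start at $R+1$ and, in each round $j$, move to a linked neighbour of smaller final colour for as long as there is one. Round $j$ makes fewer than $L$ moves, each shorter than $2^j$. So all the elements we visit, and their linked neighbours, are within $2L\theta$ of $R+1$. They therefore lie in $I$, and their windows lie in $X[1..\rho]$ and are present.

Two linked elements have different windows, since otherwise their distance, which is less than $\theta$, would be a period of the window. Hence the linked pairs we meet have different fingerprints and different final colours. The walk in round $j$ thus stops at an element of $U_j$, and the last round ends at a sample in $I$.

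{\em Proof of (ii).} The same case applies to $X$ and $Y$. In the second case $a(X)=a(Y)\le\rho$, and we are done. In the first case $q(X)=q(Y)=q$, and both strings continue their common window with period $q$. They therefore agree on their first $\min(a(X),a(Y))$ characters. If $a(X)<a(Y)$, then $Y[a(X)+1]=Y[a(X)+1-q]=X[a(X)+1-q]$, whereas $X$ either ends there or breaks the period.

{\em Proof of (iii).} A {\em stretch} is a substring of $P$ of length at least $2\theta$ whose shortest period is at most $\theta$ and which cannot be extended in either direction with that period. By the Fine-Wilf lemma, a substring of length at least $2\theta$ with a period at most $\theta$ lies in exactly one stretch, and has the same shortest period as that stretch. In particular, a position is periodic exactly when its window lies in a stretch.

Every window contains a {\em cell}, meaning a substring $P[f\theta+1..f\theta+2\theta]$ with $f$ an integer. We scan the cells from left to right and skip those inside the last stretch found. For each of the others we compute its shortest period in $O(\theta)$ time with the Knuth-Morris-Pratt algorithm. If the period is at most $\theta$, we extend the cell to its stretch by comparing characters. No cell lies in two stretches, and a stretch containing $f\ge1$ cells has length $O(f\theta)$. So in $O(m)$ time we find $O(m/\theta)$ stretches that account for all the periodic positions.

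Round $j$ takes $O(|U_{j-1}|)=O(m/2^j)$ time, so we obtain the samples of $P$ in $O(m)$ time, and there are $O(m/\theta)$ of them. If $i+R$ is periodic, $y(i)$ is the position just after the stretch containing its window. Otherwise, by locality, $y(i)$ is the first sample of $P$ in $[i+2\theta,\,i+(4L+2)\theta]$, if there is one. One scan computes all these values. As $i$ grows, $y(i)$ can change only when the window of $i+R$ enters or leaves a stretch, or when a sample enters or leaves this interval. That happens $O(m/\theta)$ times.
\end{proof}

\section{Computing matching statistics}
\label{sec:computing}

We use three {\em levels} $s=0,1,2$, each with parameters $\theta_s$ and $\rho_s$ and an offset function $a_s$. Let $\theta_2$ be the least power of two that is at least $\log^2n$, and take $\rho_2$ and $a_2$ from Lemma~\ref{lem:anchors}. Let $\theta_1$ be the least power of two that is at least $\log^2\rho_2$, and take $\rho_1$ and $a_1$ from the same lemma. Thus
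\[\rho_2=O(\log^2n\log\log n),\qquad \rho_1=O((\log\log n)^3).\]
At level 0 we set $\theta_0=\rho_0=1$ and $a_0(X)=1$ for all $X$, which satisfies (i)--(iii) trivially. We also put $\rho_3=n+1$. We write $y_s(i)$ for the anchors of $P$ at level $s$, and ignore a level if $m<\rho_s$.

Let $\cQ$ be a set of $b$ bookmarks. For each level $s$ and each $p\in\cQ$ whose suffix $Y=T[p..n]$ has length at least $\rho_s$, the {\em head} of $p$ is $Y[1..a_s(Y)]$. Its {\em tail} consists of the next $\rho_{s+1}$ characters of $Y$, or as many as remain. We store the tails of level $s$ with Lemma~\ref{lem:locus}, taking $\ell=\rho_{s+1}$. The three tries occupy $O(g+b)$ space, and the parameters were chosen so that
\begin{equation}
\label{eq:cost}
\text{finding a locus at level $s$ takes $O(\theta_s)$ time.}
\end{equation}

A {\em test} is a pair $(i,e)$ with $1\le i<e\le m+1$ such that $P[i+1..e)$ is present. It asks for a bookmark $p$ such that $T[p..n]$ starts with $P[i..e)$, if there is one.

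\begin{lemma}
\label{lem:test}
For any set of $b$ bookmarks there is an $O(g+b)$-space data structure that answers, online, any sequence of $N$ tests in which neither $i$ nor $e$ ever increases, in $O(m+N)$ total time.
\end{lemma}

\begin{proof}
We first compute the anchors of $P$ at all levels. Consider a test $(i,e)$, and let $X=P[i..m]$ and $\ell=e-i\le n$. Let $s$ be the least level with $\ell<\rho_{s+1}$, so that $\ell\ge\rho_s$. If $a=a_s(X)$ is undefined, then $X[1..\rho_s]$ is not present and the test fails.

In the dictionaries below, the key of a nonempty string is its first character together with the name of the rest. Since $P[i+1..e)$ is present, looking up any prefix of $P[i..e)$ gives an exact answer.

Suppose $a\ge\ell$. By Lemma~\ref{lem:anchors}(ii), a text suffix $Y$ starts with $P[i..e)$ if and only if it starts with $X[1..\rho_s]$ and $a_s(Y)\ge\ell$. We store a dictionary that maps each length-$\rho_s$ prefix of a bookmarked suffix to a bookmark of largest offset among those with that prefix, together with this offset. One lookup answers the test.

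Now suppose $a<\ell$, and let $y=y_s(i)=i+a$. By Lemma~\ref{lem:anchors}(ii), a bookmark answers the test if and only if its head is $P[i..y)$ and its tail starts with $P[y..e)$. We number the distinct heads of level $s$ and keep the numbers in a dictionary. We also rank the bookmarks from 1 by the lexicographic order of their tails, breaking ties arbitrarily, so that each trie node covers a range of ranks. For each bookmark we store the integer
\[(b+1)\cdot(\text{number of its head})+(\text{its rank})\]
with Theorem~\ref{thm:abr}. Once we know the highest node whose label starts with $P[y..e)$, one dictionary lookup and one interval query answer the test.

To find that node, each level remembers the last anchor it used and a pair $(v,d)$. If $y$ differs from the remembered anchor, we reset $(v,d)$ to the locus of $P[y..e)$. This string is present because $y>i$, and it is shorter than $\rho_{s+1}$. Then, whether or not we have just reset the pair, the test fails if $e-y>d$. Otherwise we move $v$ to its parent for as long as the parent has depth at least $e-y$. Since $e$ never increases, this leaves $v$ at the required node.

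Since $i$ never increases, Lemma~\ref{lem:anchors}(iii) shows that level $s$ computes $O(m/\theta_s)$ loci. By~\eqref{eq:cost} they cost $O(m)$ time. After a locus is computed for $e=e_0$, the nodes to which $v$ moves have distinct depths in $[e-y,\,e_0-y)$, where $e$ is the latest value used with that locus. The number of moves is therefore at most the decrease in $e$, which totals at most $m$ per level. Everything else takes constant time per test.
\end{proof}

\begin{theorem}
\label{thm:ms}
Let $T[1..n]$ have an SLP with $g$ rules and a smallest suffixient set $\cS$ of size $\chi$. There is an $O(g+\chi)$-space data structure that computes the matching statistics of any pattern $P[1..m]$ in $O(m)$ time. Moreover, each index $i$ is of one of two kinds:
\begin{itemize}
\item an {\em extension}, for which $W_i=P[i]\,W_{i+1}$ and $\pos_i=\pos_{i+1}-1$; or
\item a {\em jump}, for which $\pos_i\in\cS$.
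\end{itemize}
\end{theorem}

\begin{proof}
We store Lemma~\ref{lem:test} for the bookmarks $\cS$, and the labels of Lemma~\ref{lem:read} for the same positions. We begin with the jump $\len_{m+1}=0$, $\pos_{m+1}=n$, and proceed from right to left. After every jump we start reading the text leftwards from the new position, so $T[\pos_{i+1}-1]$ is always available in constant time.

Clearly $W_i$ is a prefix of $P[i]\,W_{i+1}$. If $\pos_{i+1}>1$ and $T[\pos_{i+1}-1]=P[i]$, then $W_i$ is all of that string and we make $i$ an extension.

Otherwise we run the tests $(i,e)$ for $e=i+1+\len_{i+1}$ down to $e=i+1$, and stop at the first success. If that test returns $p$, we set $\len_i=e-i$ and $\pos_i=p$. If all the tests fail, we set $\len_i=0$ and $\pos_i=n$.

To see that this is correct, suppose $W_i=P[i]\,W$ is nonempty. Then $W$ is a prefix of $W_{i+1}$, so it occurs at $\pos_{i+1}$, where it is not preceded by $P[i]$. Hence $W$ is left-maximal, and $W_i$ is a prefix of a suffix starting in $\cS$. The test for $W_i$ therefore succeeds. The tests for longer strings fail because those strings are not present.

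Neither $i$ nor $e$ ever increases. Each failed test lowers $e$ by one, and at most one test succeeds for each $i$. So there are at most $2m$ tests, and they take $O(m)$ time.
\end{proof}

The MEMs of $P$ are the nonempty strings $W_i$ with $i=1$ or $\len_{i-1}\le\len_i$. We therefore also obtain all of them, with one occurrence each, in $O(m)$ time.

\section{Using matching statistics}
\label{sec:using}

The matching statistics tell us how far each suffix of $P$ is present. This lets us locate every anchor once and for all, without risking a fingerprint collision.

\begin{lemma}
\label{lem:compare}
For any set $\cQ$ of $b$ bookmarks there is an $O(g+b)$-space data structure with the following property. Given $P$ and its matching statistics, it spends $O(m)$ time and afterwards returns $\LCP(P[i..m],T[p..n])$ in constant time, for any $i$ and any $p\in\cQ$. If this value is less than $\len_i$, it also reports which of the two strings is smaller.
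\end{lemma}

\begin{proof}
We store the three tries of tails. With each bookmarked suffix $Y$ we store $Y[1]$ and, for each level $s$, whichever of the following exist: the offset $a_s(Y)$, the character $Y[a_s(Y)+1]$, the period $q(Y)$ and the node where its tail ends.

Given $P$, for every level $s$ and every interval of indices with a common anchor $y$, we compute the locus of the present string
\[V_{s,y}=P[y..y+\min(\len_y,\rho_{s+1})).\]
By Lemma~\ref{lem:anchors}(iii) and~\eqref{eq:cost}, this takes $O(m)$ time.

For a query, let $X=P[i..m]$, $Y=T[p..n]$ and $D=\LCP(X,Y)$. If $X$ is empty or $X[1]\ne Y[1]$, we are done. Otherwise $D\ge\rho_0$. We go through the levels in order, entering level $s$ only when we know that $D\ge\rho_s$. Both offsets are then defined and Lemma~\ref{lem:anchors}(ii) applies.

If $a_s(X)\ne a_s(Y)$, then $D$ is the smaller offset. The character $Y[D+1]$ is stored if $D=a_s(Y)$, and it equals $X[D+1-q(Y)]$ if $D=a_s(X)$. This gives the order.

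If both offsets equal $a$, let $y=i+a$. Then $D=a+E$, where $E=\LCP(P[y..m],T[p+a..n])\le\len_y$. The longest common prefix of $V_{s,y}$ and the tail of $p$ thus has length $\min(E,\rho_{s+1})$, and Lemma~\ref{lem:locus} returns it in constant time. If it equals $\rho_{s+1}$, we enter the next level. This cannot happen at level 2, since $\rho_3>n$. Otherwise we know $E$ and hence $D$.

If moreover $D<\len_i$, then $E<\len_i-a\le\len_y$, so $V_{s,y}$ is longer than $E$. So is the tail, because $Y$ ends with $\$$. Lemma~\ref{lem:locus} then gives the order as well.
\end{proof}

\section{Optimal-time preprocessing and reporting}
\label{sec:optimal}

To report tags we need to know where each $W_i$ falls among the boundaries.

\begin{definition}
A text suffix is {\em below} a string $W$ if it is lexicographically smaller than $W$, and {\em above} $W$ if it is larger and does not start with $W$. Let $\cA$ be a set of positions, sorted by their suffixes. A {\em slot} of $W$ in $\cA$ is a number $h\in[0,|\cA|]$ such that none of the first $h$ suffixes is above $W$ and none of the others is below $W$.
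\end{definition}

A slot of $W$ is also a slot of every prefix of $W$. If $T[p..n]$ starts with $W$, then any $h$ for which the first $h$ suffixes of $\cA$ are at most $T[p..n]$, and the others at least $T[p..n]$, is a slot of $W$.

The next lemma plays the role of Sections 4 and 5 of~\cite{wheelermaps}. Like them it ends with document listing, but it finds the range by following pointers.

\begin{lemma}
\label{lem:report}
There is an $O(g+t)$-space data structure that, given $P$, its matching statistics and a slot of every $W_i$ in $\cB$, spends $O(m)$ time and afterwards lists the $k$ distinct tags of any $P[i..j]$ in $O(1+k)$ time.
\end{lemma}

\begin{proof}
We store Lemma~\ref{lem:compare} for $\cB$, the compact trie of the boundary suffixes, and Theorem~\ref{thm:muthu} for the tags of its leaves in left-to-right order. Each node $v$ stores its depth and its range of leaves. It also stores a pointer $\up(v)$ to its lowest ancestor that has strictly more distinct tags among its leaves, if there is one.

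Let $V=P[i..j]$ and $\ell=|V|\ge1$. If $\ell>\len_i$, there are no tags. Otherwise the given slot $h$ of $W_i$ is a slot of $V$. Using Lemma~\ref{lem:compare}, we check whether the $h$th or the $(h+1)$st boundary suffix starts with $V$, ignoring an index that is out of range.

Suppose neither does. The smallest and largest text suffixes are boundary suffixes and $V$ is present, so $0<h<|\cB|$. All suffixes starting with $V$ lie strictly between the $h$th and $(h+1)$st boundary suffixes. These two are then the ends of a single run, and we report its tag.

Suppose instead that one of them starts with $V$. Let $v$ be its leaf, and let $u$ be the highest ancestor of $v$ of depth at least $\ell$. The suffix-array interval of $V$ contains an end of a run, so it is not strictly inside any run. Hence every run that meets the interval has an end in it, and the tags of $V$ are exactly the tags of the leaves under $u$.

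We replace $v$ by $\up(v)$ for as long as $\up(v)$ exists and has depth at least $\ell$. Each step stays in the subtree of $u$ and gains at least one tag, so there are fewer than $k$ steps. At the end $u$ is an ancestor of $v$, possibly $v$ itself, and lies strictly below $\up(v)$ if that exists. So $u$ and $v$ have the same tags, and we list them from the range of $v$ in $O(k)$ time.
\end{proof}

We obtain the slots by following the occurrences $\pos_i$ through the BWT.

\begin{theorem}[Nishimoto and Tabei~\cite{move}]
\label{thm:move}
Suppose a permutation $\pi$ of $[1..n]$ is a translation on each of $b$ intervals that partition $[1..n]$. The partition can be refined into $O(b)$ intervals and stored in $O(b)$ space so that, given $q$ and the interval containing it, we find $\pi(q)$ and the interval containing it in constant time.
\end{theorem}

\begin{theorem}
\label{thm:main}
Let $T[1..n]$ be a tagged text over a polynomial integer alphabet, with an SLP of $g$ rules, $r$ runs in its BWT and $t$ runs in its tag array. There is a Wheeler map for $T$ of $O(g+r+t)$ words that preprocesses any pattern $P[1..m]$ in $O(m)$ time, and then lists the $k$ distinct tags of any $P[i..j]$ in $O(1+k)$ time. Both bounds hold in the worst case, and the answers are always correct.
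\end{theorem}

\begin{proof}
We store Theorem~\ref{thm:ms}, which takes $O(g+r)$ space because $\chi\le2r$, and Lemma~\ref{lem:report}. We cut $[1..n]$ wherever a BWT run or a tag run begins. The mapping $\LF$ is a translation on each of the resulting $O(r+t)$ intervals, so Theorem~\ref{thm:move} applies. Each refined interval lies in one tag run, and we store with it the index in $\cB$ of the first boundary of that run. For each $p\in\cS$ we store the lexicographic rank of $T[p..n]$ and the refined interval containing that rank.

While computing the matching statistics, we maintain the rank of $T[\pos_i..n]$ and its interval. At a jump we look them up, and at an extension we apply $\LF$ in constant time. Let $h$ be the index stored with the interval. The first $h$ boundary suffixes are at most $T[\pos_i..n]$ and the others are at least $T[\pos_i..n]$, so $h$ is a slot of $W_i$ in $\cB$. We thus get all the slots in $O(m)$ time, and Lemma~\ref{lem:report} completes the proof.
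\end{proof}

This proof finds the rank and the tag run of every $T[\pos_i..n]$, and Lemma~\ref{lem:compare} gives the LCP of $P[i..m]$ with both ends of that run. These are the remaining fields of the {\em tag statistics} of~\cite{wheelermaps}. Any query that starts from the tag statistics therefore inherits our $O(m)$ preprocessing time.

\section{Dispensing with the BWT}
\label{sec:chi}

We used $r$ only to maintain the slots during extensions. With constant-time comparisons we can maintain them directly, after adding a few bookmarks. The balancing argument below is the one behind fractional cascading~\cite{cascading} and Theorem~\ref{thm:move}.

For a set $\cA$ of positions, let $\cA^+=\{p+1: p\in\cA,\ p<n\}$. A {\em gap} of $\cA$ is the set of suffixes strictly between two lexicographically consecutive suffixes of $\cA$, or before the first, or after the last. Its {\em load} is the number of its suffixes that start in $\cA^+$.

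\begin{lemma}
\label{lem:balance}
There is a set $\cA\supseteq\cB$ of at most $3t$ positions in which every gap has load at most $4$.
\end{lemma}

\begin{proof}
Start with $\cA=\cB$, and let $\Phi$ be the sum over all gaps of $\max(0,\text{load}-2)$. Initially $\Phi\le2t$. While some gap has load $x\ge5$, take the third smallest of its suffixes that start in $\cA^+$, and add its position to $\cA$. This splits the gap into gaps of loads $2$ and $x-3$, which lowers $\Phi$ by 3. It also adds at most one element to $\cA^+$, which raises $\Phi$ by at most 1. So we add at most $t$ positions.
\end{proof}

\begin{theorem}[Belazzougui and Navarro~\cite{rank}]
\label{thm:rank}
A sequence of length $N$ over $[1..\sigma]$ can be stored in $O(N+\sigma)$ space so that the occurrences of any character in any prefix are counted in $O(\log(2+\log_w\sigma))$ time.
\end{theorem}

\begin{theorem}
\label{thm:chi}
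In the setting of Theorem~\ref{thm:main}, there is a Wheeler map of $O(g+\chi+t)$ words that preprocesses any pattern $P[1..m]$ in $O(m\log(2+\log_w\sigma))$ time, and then lists the $k$ distinct tags of any $P[i..j]$ in $O(1+k)$ time. The preprocessing time is $O(m)$ if $\sigma=\log^{O(1)}n$, and $O(m\log\log n)$ for every $\sigma$.
\end{theorem}

\begin{proof}
We store Theorem~\ref{thm:ms} and Lemma~\ref{lem:report}. We take $\cA$ from Lemma~\ref{lem:balance} and store Lemma~\ref{lem:compare} for the bookmarks $\cA^+$. Let $\Gamma$ be the sequence of the characters $T[p-1]$ for $p\in\cA^+$, in the lexicographic order of the suffixes $T[p..n]$. We store $\Gamma$ with Theorem~\ref{thm:rank}, using a dictionary to map the characters of $T$ to $[1..\sigma]$. For each character $c$ of $T$ we store the number $K(c)$ of positions $p\in\cA$ with $T[p]<c$. Since $\sigma\le g+1$, all this takes $O(g+\chi+t)$ space.

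We first compute the matching statistics, and then find a slot of each $W_i$ in $\cA$, from right to left. If $i$ is a jump, the number of suffixes of $\cA$ that are at most $T[\pos_i..n]$ is a slot. We store this number for every position in $\cS$.

Suppose $i$ is an extension, so that $W_i=cW_{i+1}$ with $c=P[i]$, and let $h$ be the slot of $W_{i+1}$ in $\cA$. We store for each $h$ the number $f(h)$ of suffixes of $\cA^+$ that are at most the $h$th suffix of $\cA$, with $f(0)=0$. None of those is above $W_{i+1}$. Likewise, no suffix of $\cA^+$ that is at least the $(h+1)$st suffix of $\cA$ is below $W_{i+1}$. The remaining suffixes of $\cA^+$ lie in one gap, so there are at most four of them. We compare each with $W_{i+1}$ in constant time using Lemma~\ref{lem:compare}. Adding to $f(h)$ the number that are below $W_{i+1}$ gives a slot $h'$ of $W_{i+1}$ in $\cA^+$.

The suffixes of $\cA$ that start with $c$ correspond, in order, to the occurrences of $c$ in $\Gamma$. Such a suffix $cY$ is below or above $cW_{i+1}$ exactly when $Y$ is below or above $W_{i+1}$, respectively. Hence $K(c)$ plus the number of occurrences of $c$ in $\Gamma[1..h']$ is a slot of $W_i$ in $\cA$. It costs one query to Theorem~\ref{thm:rank}.

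Finally, if $h$ is a slot in $\cA$, the number of boundaries among the first $h$ elements of $\cA$ is a slot in $\cB$. We store this number for every $h$, and apply Lemma~\ref{lem:report}.
\end{proof}

\section{Discussion and future work}
\label{sec:concl}

Both time bounds of a Wheeler map can now be optimal within the original space bound, so the main remaining questions concern space. We do not know whether $O(g+\chi+t)$ words allow $O(m)$ preprocessing on large alphabets. The only obstacle in our construction is the counting query in Theorem~\ref{thm:chi}. We also do not know whether either $g$ or $\chi$ can be dropped while keeping near-linear time, even for matching statistics alone. Bal\'a\v{z} et al.\ remark that their bounds extend to run-length SLPs, whereas we have proved ours only for ordinary SLPs.

Our results are theoretical. We have not optimized construction, and the constants in Lemma~\ref{lem:anchors} are too large for the three levels to pay off on short reads. It would be interesting to see whether a single level, with the minimizers that aligners already compute as its anchors, saves time in practice.

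\end{document}
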